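\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\de}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Complete leaves of Monge-Amp\`ere foliations]{Complete leaves and rigidity of degenerate Monge-Amp\`ere exhaustions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the complex gradient of an unbounded Monge-Amp\`ere exhaustion of a Stein manifold extends holomorphically. It is enough that the exhaustion be smooth and nondegenerate near one point, and that complete leaves pass through a set of positive measure there. Elsewhere it need only be continuous with plurisubharmonic logarithm. The manifold is then $\C^n$ with a weighted homogeneous exhaustion. For smooth solutions of arbitrary degeneracy this happens exactly when the gradient is locally square integrable, and the exponent $2$ is sharp. The unconditional statement of Kalka and Patrizio for real analytic solutions turns out to be false: its hypotheses are satisfied even by a Kobayashi hyperbolic domain in $\C^2$.
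\end{abstract}

\section{Introduction}

Consider a connected Stein manifold $M$ of dimension $n>1$ with a continuous exhaustion $\rho\colon M\to[0,+\infty)$ such that $u=\log\rho$ is plurisubharmonic. Put $M_*=\{\rho>0\}$, and let $P$ be the open set of points of $M_*$ near which $\rho$ is of class $C^5$ and strictly plurisubharmonic. On $P$ the complex gradient
\begin{equation}\label{zeta}
Z=\sum_{\mu,\nu}\rho^{\mu\bar\nu}\rho_{\bar\nu}\frac{\de}{\de z_\mu}
\end{equation}
is defined, where $(\rho^{\mu\bar\nu})$ is the inverse of the Levi matrix of $\rho$. If
\begin{equation}\label{MA}
(dd^cu)^n=0,
\end{equation}
its integral curves are the leaves of the Monge-Amp\`ere foliation \cite{BK}.

The model is $\C^n$ with an exhaustion satisfying, for some $c_1,\dots,c_n>0$,
\begin{equation}\label{hom}
\rho(e^{c_1\zeta}z_1,\dots,e^{c_n\zeta}z_n)=|e^\zeta|^2\rho(z),\qquad \zeta\in\C .
\end{equation}
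Here $Z=\sum c_jz_j\,\de/\de z_j$. We call $(M,\rho)$ \emph{weighted circular} if it is biholomorphic to such a model. For nondegenerate solutions of \eqref{MA}, characterizations of the models are due to Stoll \cite{Stoll}, Burns \cite{Burns} and Wong \cite{Wong}. Kalka and Patrizio treated degenerate solutions. Theorems 3.3 and 4.2 of \cite{KP2} assert the following: if $M_*$ is connected, and on $M_*$ the function $\rho$ is real analytic, has no critical points and satisfies \eqref{MA}, then $Z$ extends holomorphically to $M$, the set $\{\rho=0\}$ is a point, and $(M,\rho)$ is weighted circular. The same is asserted in \cite{KP1} for smooth solutions of finite type in dimension $2$, and \cite{KP2} asks whether real analyticity can be relaxed in general.

These statements need a correction. On $\C^n$ take
\begin{equation}\label{poly}
\rho=|F|^2,\qquad F(z)=(z_1,\;z_1^2+z_2^2,\;z_3,\dots,z_n).
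\end{equation}
The map $F$ is proper and vanishes only at $0$, and $u=\log|F|^2$ solves \eqref{MA}. Off $\{z_2=0\}$ the map $F$ is locally biholomorphic, so $d\rho\ne0$ there. The restriction of $\rho$ to $\{z_2=0\}$ is $|z_1|^2+|z_1|^4+\sum_{j\ge3}|z_j|^2$, whose only critical point is $0$. Thus all the hypotheses above hold. But $Z$ is the pull back of the Euler field,
\begin{equation}\label{pole}
Z=z_1\frac{\de}{\de z_1}+\frac{z_2^2-z_1^2}{2z_2}\frac{\de}{\de z_2}+\sum_{j\ge3}z_j\frac{\de}{\de z_j},
\end{equation}
and it has a pole. The step of \cite{KP2} which fails is the smooth extension of the coefficients $A_j$ in the proof of Proposition 2.3.

Our purpose is to find the missing condition and to show that, once it is imposed, almost all the other hypotheses can be dropped. By a \emph{complete leaf} we mean a holomorphic map $f\colon\C\to M_*$ with
\begin{equation}\label{leaf}
\rho(f(\zeta))=|e^\zeta|^2\rho(f(0)),\qquad\zeta\in\C .
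\end{equation}
This makes sense for continuous $\rho$, and $f$ is allowed to leave $P$. The main result, Theorem \ref{main}, says that \emph{if the complete leaves meet $P$ in a set of positive Lebesgue measure, then $Z$ extends holomorphically to $M$, the set $\{\rho=0\}$ is a point, and $(M,\rho)$ is weighted circular}. The set $P$ may be an arbitrarily small ball. We assume no analyticity, no finite type condition, no smoothness outside $P$, and nothing about critical points or the connectedness of $M_*$. Even equation \eqref{MA} is part of the conclusion. In a model every point of $M_*$ lies on a complete leaf, so for $P\neq\emptyset$ the condition is also necessary.

For solutions of \eqref{MA} of class $C^5$ on $M_*$, with any degeneracy, we deduce that \emph{the conclusions hold if and only if $Z$ is locally square integrable} (Theorem \ref{smooth}). This settles the question of \cite{KP2} in its corrected form. The field \eqref{pole} is locally in $L^p$ for all $p<2$, so the exponent is optimal. One might still hope that the hypotheses of \cite{KP2} force $M$ to be $\C^n$, as in \eqref{poly}. They do not: \emph{they are satisfied by a Kobayashi hyperbolic domain in $\C^2$} (Theorem \ref{hyp}).

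Several ideas come from earlier work. Burns \cite[Theorem 3.2]{Burns}, building on \cite{BB}, proved that a smooth nondegenerate Monge-Amp\`ere foliation with parabolic leaves is holomorphic. Section 2 adapts this Liouville argument to a measurable family of leaves along which $u$ need not be differentiable. We phrase it with holomorphic curves of complex structures, as in \cite{LS}. Section 3 uses $L^2$ extension on the total space of the sublevel sets of $u$, a device from \cite{BL}. The compact analogue of the nondegenerate case is Berndtsson's theorem on geodesic lines of K\"ahler metrics \cite[Theorem 4.1]{Be}. The degenerate lines of Darvas and McCleerey \cite[Example 1.4]{DM} come from finite maps, as does \eqref{poly}. Fatou-Bieberbach domains were used by Buzzard and Forn\ae ss \cite{BF} to produce curves with hyperbolic complement. Our curve in Section 5 must in addition be transverse to every sphere about the origin.

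\section{Holomorphicity of the flow along complete leaves}

The standing assumptions of this section and the next are:

\medskip\noindent
$(A1)$ $M$ is a connected Stein manifold of dimension $n>1$;

\smallskip\noindent
$(A2)$ $\rho\colon M\to[0,+\infty)$ is a continuous exhaustion and $u=\log\rho$ is plurisubharmonic;

\smallskip\noindent
$(A3)$ the set $E$ of points of $P$ lying on a complete leaf has positive measure.

\medskip
We fix a proper holomorphic embedding $\iota\colon M\to\C^N$ and regard points and real tangent vectors of $M$ as elements of $\C^N$. Let $X=Z+\bar Z$, a real vector field of class $C^3$ on $P$, and let $\phi_t$ be its local flow. On $P$ we use the positive form
\[
\sigma=\rho^{-1}i\de\db\rho=i\de\db u+i\de u\wedge\db u .
\]

\begin{Lem}\label{basic}
The set $E$ is closed in $P$. For $x\in E$ there is a unique complete leaf $f_x$ with $f_x(0)=x$. At $x$, the vector $X$ is the only real tangent vector $v$ with $v\lrcorner\,\de\db u=0$ and $\de u(v)=1$. As long as $\phi_t(x)$ is defined, $\phi_t(x)=f_x(t)$ and $\phi_t^*\de u=\de u$ at $x$.
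\end{Lem}

\begin{proof}
Since $\rho$ is an exhaustion, \eqref{leaf} shows that the complete leaves with $f(0)$ in a compact set are locally uniformly bounded. By Montel's theorem $E$ is closed in $P$.

The definition \eqref{zeta} is equivalent to
\begin{equation}\label{char}
\sum_\mu u_{\mu\bar\nu}Z^\mu+(Zu)\,u_{\bar\nu}=u_{\bar\nu},
\end{equation}
and this system has a unique solution. Hence a vector in the kernel of $\de\db u$ on which $\de u=1$ equals $Z$. Also $Zu\ge0$, and contracting \eqref{char} with $\bar Z$ gives $(1-Zu)Zu\geq 0$. So $Zu\le1$ on $P$.

If $f$ is a complete leaf, then $u\circ f=2\re\zeta+{\rm const}$. Where $f(\zeta)\in P$, we get $\de u(f')=1$, and $f'$ lies in the kernel of the semipositive form $i\de\db u$. Thus $f'=Z\circ f$ there. This gives the uniqueness of $f_x$, the description of $X$, and $\phi_t(x)=f_x(t)$. Finally $L_X\de u=X\lrcorner\,d\de u+d(Zu)$ vanishes at the points of $E$, since $Zu$ attains its maximum there, and $\phi_t(x)$ stays in $E$.
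\end{proof}

\noindent{\bf Definition.} A measurable set is \emph{thick} if it has Lebesgue density one at each of its points.

\medskip
Every measurable set has a thick subset of full measure. Thickness is preserved by finite intersections and by $C^1$ diffeomorphisms. If two $C^1$ maps agree on a thick set, so do their differentials.

\begin{Lem}\label{pos}
If a plurisubharmonic function $v$ and a $C^2$ function $\tilde v$ agree on a thick set $Q$, then $i\de\db\tilde v\ge0$ at every point of $Q$.
\end{Lem}

\begin{proof}
Suppose that this fails at $y\in Q$. In suitable holomorphic coordinates the Laplacian of $\tilde v$ is negative at $y$, so that of $w=v-\tilde v$ is bounded below by a positive constant near $y$. As $w(y)=0$, the function $m(r)=\sup_{B(y,r)}w$ satisfies $m(r)\ge cr^2$ with $c>0$. The mean value inequality on balls of radius $r$ gives
\[
m(r)\le 4^n\,\frac{|B(y,2r)\setminus Q|}{|B(y,2r)|}\,m(2r)\le\frac18\,m(2r)
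\]
for small $r$. Hence $m(r)=O(r^3)$, a contradiction.
\end{proof}

The leaf $f_x$ depends smoothly on $x$ while it stays in $P$. Because it is entire, this regularity persists for all $\zeta$.

\begin{Lem}\label{interp}
There are a coordinate ball $B\Subset P$, a nonempty thick set $K\subset E\cap B$, and a $C^2$ map $\Phi\colon B\times\C\to\C^N$, holomorphic in the last variable, such that $\Phi(x,\zeta)=f_x(\zeta)$ for $x\in K$.
\end{Lem}

\begin{proof}
Choose $B$ with $|E\cap B|>0$, and $\delta>0$ such that $\phi_t$ is defined near $\overline B$ for $|t|\le\delta$. Expand in Chebyshev polynomials,
\[
\phi_t(x)=\sum_{k\ge0}a_k(x)T_k(t/\delta),\qquad T_k(\cos\theta)=\cos k\theta .
\]
The $a_k$ are the cosine coefficients of $\phi_{\delta\cos\theta}$, so they are bounded in $C^3(B)$ uniformly in $k$. For $x\in E\cap B$ they are, up to a factor $2$, the Laurent coefficients of $w\mapsto f_x(\delta(w+w^{-1})/2)$. These maps are bounded on each circle $|w|=R$, uniformly in $x$. Hence $m_k=\sup_{E\cap B}|a_k|$ satisfies $m_k^{1/k}\to0$. Put $r_k=\max(m_k^{1/3},e^{-k^2})$, so that $r_k^{1/k}\to0$.

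By the theorems of Lebesgue and Egorov there are a compact set $K_1\subset E\cap B$ of positive measure and $r_0>0$ such that, for $x\in K_1$ and $r\le r_0$, the ball $B(x,r)$ lies in $B$ and $E$ fills at least half of it. The coefficients of a real polynomial of degree at most $2$ are bounded by a fixed multiple of its supremum on any subset filling half of the unit ball. This follows by compactness, since a nonzero polynomial vanishes only on a null set.

If $r_k\le r_0$ and $x\in K_1$, the second order Taylor polynomial of $a_k$ at $x$ is $O(r_k^3)$ on $E\cap B(x,r_k)$. After rescaling we obtain
\[
|D^ja_k|\le Cr_k^{3-j},\qquad j=0,1,2,
\]
first at $x$ and then, by Taylor's formula, on $B(x,r_k)$. Take cutoffs $\chi_k$ equal to $1$ on $K_1$, supported within distance $r_k$ of $K_1$, with $|D^j\chi_k|\le Cr_k^{-j}$. For the finitely many $k$ with $r_k>r_0$ take $\chi_k=1$. Then $\|\chi_ka_k\|_{C^2}\le Cr_k$. Since $|T_k(\zeta)|\le(1+2|\zeta|)^k$, the series
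\[
\Phi(x,\zeta)=\sum_k\chi_k(x)a_k(x)T_k(\zeta/\delta)
\]
converges in $C^2$ on compact sets. It equals $f_x(\zeta)$ for $x\in K_1$. Let $K$ be a thick subset of $K_1$ of full measure.
\end{proof}

For $x\in K$ let $A_x(\zeta)$ be the differential of $\Phi(\cdot,\zeta)$ at $x$. It is a real linear map $T_xM\to\C^N$, and $A_x(\zeta)v$ is entire in $\zeta$ for each $v$. By thickness, $A_x(\zeta)$ takes values in $T_{f_x(\zeta)}M$, and $A_x(t)=d\phi_t(x)$ for small real $t$. So $A_x(\zeta)X=f_x'(\zeta)$ for small real $\zeta$, hence for all $\zeta$. Differentiating in $\zeta$ gives
\begin{equation}\label{rec}
d_x(\de_\zeta^k\Phi)(X)=\de_\zeta^{k+1}\Phi\quad\text{on }K\times\C,\qquad k\ge0 .
\end{equation}

For fixed $\zeta$ we compose $\Phi(\cdot,\zeta)$ with a smooth retraction of a neighborhood of $M$ onto $M$. This gives a $C^2$ map $\Phi_\zeta$ from a neighborhood of $K$ into $M$, with the same values and differentials on $K$. Let $K_\zeta$ be the thick set of those $x\in K$ for which $A_x(\zeta)\colon T_xM\to T_{f_x(\zeta)}M$ is invertible.

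\begin{Lem}\label{transport}
Let $x\in K_\zeta$, let $G\colon V'\to V$ be a local inverse of $\Phi_\zeta$ with $x\in V$, and put $\tilde u=u\circ G+2\re\zeta$. On the thick set $Q=\Phi_\zeta(K\cap V)$ we have
\[
\tilde u=u,\qquad G^*\de u=\de\tilde u,\qquad G^*(i\de\db u)=i\de\db\tilde u\ge0 .
\]
\end{Lem}

\begin{proof}
The first equality is \eqref{leaf}, and the final inequality follows from it by Lemma \ref{pos}.

Let $p\in K\cap V$ and let $v_1,\dots,v_{2n}$ be a real basis of $T_pM$. Consider the vectors
\[
\bigl(A_p(\lambda)v_j,\ \de u(v_j)\bigr)\in\C^N\times\C ,
\]
which are entire in $\lambda$. For small real $\lambda$, Lemma \ref{basic} shows that they lie in the graph of the complex linear form $\de u$ on $T_{f_p(\lambda)}M$. So their complex rank is at most $n$ for these $\lambda$, hence for all $\lambda$. For $\lambda=\zeta$ their complex span projects onto $T_{f_p(\zeta)}M$, and is therefore the graph of a complex linear form. This says that the $C^1$ form $\alpha=G^*\de u$ is of type $(1,0)$ at the points of $Q$. Since $\alpha+\bar\alpha=d\tilde u$, we get $\alpha=\de\tilde u$ on $Q$. By thickness $d\alpha=d\de\tilde u$ on $Q$, which is the remaining equality.
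\end{proof}

We can now apply Liouville's theorem.

\begin{Prop}\label{linear}
For all $x\in K$ and $\zeta\in\C$ the map $A_x(\zeta)$ is complex linear. For each $\zeta$ the map $\Phi_\zeta$ is injective on $K_\zeta$.
\end{Prop}

\begin{proof}
Fix $x\in K$. Extend $A_x(\zeta)$ to a complex linear map $T^{1,0}_xM\oplus T^{0,1}_xM\to\C^N$, with blocks $A'(\zeta)$ and $A''(\zeta)$. These are entire, $A'(0)$ is injective and $A''(0)=0$. The Hermitian form $q(v)=-i\sigma(v,\bar v)$ has the shape $\|v'\|^2-\|v''\|^2$ with respect to this splitting.

The set of $\zeta$ with $x\in K_\zeta$ is open and dense, since its complement is the zero set of a real analytic function which is nonzero at $0$. For such $\zeta$, Lemma \ref{transport} shows that $A_x(\zeta)$ carries $\sigma$ to $i\de\db\tilde u+i\de\tilde u\wedge\db\tilde u$. This is a semipositive and nondegenerate $(1,1)$-form, hence a positive one. The kernel of the extended map corresponds to $T^{0,1}_{f_x(\zeta)}M$, so it has dimension $n$ and $q$ is negative definite on it. It is therefore the graph of a map $\mu(\zeta)\colon T_x^{0,1}M\to T_x^{1,0}M$ with
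\[
A'(\zeta)\mu(\zeta)=-A''(\zeta),\qquad\|\mu(\zeta)\|<1 .
\]
By Cramer's rule, applied to a minor of $A'$ which is nonzero at $0$, the function $\mu$ is meromorphic on $\C$. It is bounded, so it equals $\mu(0)=0$. Thus $A''\equiv0$.

Suppose now that $x,\hat x\in K_\zeta$ have the same image $y$. Apply Lemma \ref{transport} at both points, obtaining $G,\tilde u,Q$ and $\hat G,\hat u,\hat Q$. On the thick set $Q\cap\hat Q$, which contains $y$, the functions $\tilde u$ and $\hat u$ agree to second order. Put $q_k=\de_\zeta^k\Phi(G(\cdot),\zeta)$ and define $\hat q_k$ likewise. By Lemmas \ref{basic} and \ref{transport}, on $Q$ the vector $q_1$ is the only one in the kernel of $\de\db\tilde u$ with $\de\tilde u(q_1)=1$. Hence $q_1=\hat q_1$ on $Q\cap\hat Q$. By \eqref{rec}, $q_{k+1}=dq_k(q_1)$ on $Q$, and similarly on $\hat Q$. By induction and thickness, $q_k=\hat q_k$ on $Q\cap\hat Q$ for every $k$. So $f_x$ and $f_{\hat x}$ have the same Taylor series at $\zeta$, and $x=\hat x$.
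\end{proof}

\section{Extending the complex gradient to the whole manifold}

So far we control the flow only on $K$, which may have empty interior. To pass to $M$ we use holomorphic forms of top degree. For such a form $\gamma$ on a manifold of dimension $m$, write $|\gamma|^2=i^{m^2}\gamma\wedge\bar\gamma$.

We need the following case of the H\"ormander-Demailly estimate \cite[Th\'eor\`eme 4.1]{De}. Let $D$ be a Stein manifold of dimension $m$ and $\varphi$ a smooth plurisubharmonic function on $D$. Let $\gamma$ be a holomorphic $m$-form and $\beta$ a smooth $\db$-closed $(0,1)$-form, with $i\bar\beta\wedge\beta\le C\,i\de\db\varphi$ and $\int_{{\rm supp}\,\beta}|\gamma|^2e^{-\varphi}<\infty$. Then $\db v=\beta\wedge\gamma$ has a solution with $\int_D|v|^2e^{-\varphi}<\infty$.

For $c>\max_{\overline B}\rho$ put
\[
D_c=\{(y,\zeta)\in M\times\C\mid\rho(y)<c\,|e^\zeta|^2\}.
\]
This is a sublevel set of the continuous plurisubharmonic function $\rho(y)|e^{-\zeta}|^2$, so it is Stein. It contains $(f_x(\zeta),\zeta)$ for all $x\in K$ and $\zeta\in\C$.

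\begin{Lem}\label{ext}
Let $\eta$ be a holomorphic $n$-form on $M$. There are holomorphic $n$-forms $\eta_\zeta$ on $\{\rho<c|e^\zeta|^2\}$, jointly holomorphic on $D_c$, such that $\eta_0=\eta$ and, for almost every $x\in K$,
\begin{equation}\label{inv}
A_x(\zeta)^*\bigl(\eta_\zeta(f_x(\zeta))\bigr)=\eta(x)\qquad\text{for all }\zeta\in\C .
\end{equation}
\end{Lem}

\begin{proof}
Let $\chi(\zeta)$ be a compactly supported cutoff equal to $1$ near $0$. Apply the estimate on $D_c$ with $\gamma=\eta\wedge d\zeta$, $\beta=\zeta^{-1}\db\chi$ and $\varphi=\log(1+|\zeta|^2)$. The integrability condition holds because $\rho$ is an exhaustion. The form $\chi\gamma-\zeta v$ is holomorphic, and we write it as $\eta_\zeta\wedge d\zeta$. Since $v$ is holomorphic near $\zeta=0$, we have $\eta_0=\eta$. Moreover, with $dA$ the area element,
\[
\int_\C\Bigl(\int_{\{\rho<c|e^\zeta|^2\}}|\eta_\zeta|^2\Bigr)\frac{dA(\zeta)}{(1+|\zeta|^2)^2}<\infty .
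\]

Denote the left side of \eqref{inv} by $h(x,\zeta)$. By Proposition \ref{linear} it is an element of the line $\Lambda^{n,0}T_x^*M$. It is entire in $\zeta$ and vanishes when $x\notin K_\zeta$. As $\Phi_\zeta$ is injective on $K_\zeta$, the change of variables formula gives
\[
\int_K|h(\cdot,\zeta)|^2\le\int_{\{\rho<c|e^\zeta|^2\}}|\eta_\zeta|^2 .
\]
By Fubini's theorem, for almost every $x\in K$ the entire function $h(x,\cdot)$ is square integrable against $(1+|\zeta|^2)^{-2}dA$. No monomial of positive degree is square integrable for this radial weight, so $h(x,\cdot)$ is constant.
\end{proof}

\begin{Prop}\label{field}
There is a holomorphic vector field $W$ on $M$ equal to $Z$ almost everywhere on $K$.
\end{Prop}

\begin{proof}
Let $g\in\mathcal O(M)$, and let $\eta\not\equiv0$ be a holomorphic $n$-form on $M$. Apply Lemma \ref{ext} to $\eta$ and to $g\eta$, and put $\Gamma(y,\zeta)=(g\eta)_\zeta(y)/\eta_\zeta(y)$. This function is holomorphic near $(y,0)$ whenever $\rho(y)<c$ and $\eta(y)\ne0$, and $\Gamma(y,0)=g(y)$. By \eqref{inv}, for almost every $x\in K$ we have $\Gamma(f_x(\zeta),\zeta)=g(x)$ for small $\zeta$. Differentiation at $\zeta=0$ gives
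\[
Zg(x)=-\de_\zeta\Gamma(x,0).
\]

Let $M_c$ be the component of $\{\rho<c\}$ containing $B$. We have shown that $Zg$ agrees almost everywhere on $K$ with a meromorphic function on $M_c$ which is holomorphic off the zeros of $\eta$. Since $K$ has positive measure, this function depends neither on $\eta$ nor on $c$. The sets $M_c$ exhaust $M$, and by Cartan's Theorem A the forms $\eta$ have no common zero. So $Zg$ agrees almost everywhere on $K$ with a function in $\mathcal O(M)$.

Taking for $g$ the components of $\iota$, we obtain a holomorphic map $W\colon M\to\C^N$. It is tangent to $M$ on a set of positive measure, hence everywhere.
\end{proof}

The next step follows classical arguments of Hartogs and Lelong on separate analyticity and growth.

\begin{Prop}\label{flow}
The field $W$ generates a holomorphic action $(\theta_\zeta)_{\zeta\in\C}$ on $M$, and $\rho\circ\theta_\zeta=|e^\zeta|^2\rho$ on all of $M$.
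\end{Prop}

\begin{proof}
Let $K'\subset K$ be a thick set of full measure on which $W=Z$. By \eqref{rec} and induction, $W^k\iota(x)=f_x^{(k)}(0)$ for all $x\in K'$ and $k\ge0$. Consider the plurisubharmonic functions
\[
v_k=\frac1k\log\frac{|W^k\iota|}{k!}.
\]
They are locally uniformly bounded above, by the Cauchy estimates for the local flow of $W$, and they tend to $-\infty$ on $K'$. On a connected manifold such a sequence either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ \cite[Theorem 3.2.12]{Ho}. The second case is excluded because $|K'|>0$. So $\sum_k\zeta^kW^k\iota/k!$ converges locally uniformly on $M\times\C$. By analytic continuation it takes values in $M$ and is the flow $\theta_\zeta$ of $W$. For $x\in K'$ we have $\theta_\zeta(x)=f_x(\zeta)$.

The function $U(x,\zeta)=u(\theta_\zeta(x))-2\re\zeta$ is plurisubharmonic on $M\times\C$, and it does not depend on $\zeta$ when $x\in K'$. The function
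\[
\psi(x,w)=\max_{|\zeta|\le1}U(x,e^w\zeta)
\]
is plurisubharmonic and independent of $\operatorname{Im}w$. By Kiselman's minimum principle \cite{Ki}, for each $\varepsilon>0$ the function $\inf_{s>0}(\psi(x,s)-\varepsilon s)$ is plurisubharmonic in $x$ or identically $-\infty$. It equals $-\infty$ on $K'$, hence everywhere. For fixed $x$, the function $\psi(x,s)$ is convex and nondecreasing in $s$, or identically $-\infty$. Its slope is at most $\varepsilon$ for every $\varepsilon>0$, so it is constant. Thus $U(x,\cdot)$ is bounded above on $\C$, and therefore constant.
\end{proof}

We have arrived at the main result.

\begin{Th}\label{main}
Let $M$ be a connected Stein manifold of dimension $n>1$, and let $\rho\colon M\to[0,+\infty)$ be a continuous exhaustion with $\log\rho$ plurisubharmonic. Let $P$ be the open subset of $M_*$ where $\rho$ is of class $C^5$ and strictly plurisubharmonic. Suppose that the complete leaves meet $P$ in a set of positive measure. Then:

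\smallskip\noindent
$(i)$ the complex gradient $Z$ extends from $P$ to a complete holomorphic vector field on $M$;

\noindent
$(ii)$ the set $M_0=\{\rho=0\}$ is a single point;

\noindent
$(iii)$ there is a biholomorphism $\Lambda\colon M\to\C^n$ such that $\rho\circ\Lambda^{-1}$ satisfies \eqref{hom} for some $c_1,\dots,c_n>0$.

\smallskip\noindent
Conversely, if $(iii)$ holds, every point of $M_*$ lies on a complete leaf.
\end{Th}

\begin{proof}
By Proposition \ref{flow} the orbits of $W$ in $M_*$ are complete leaves. So $W=Z$ on $P$ by Lemma \ref{basic}, which proves $(i)$. The rest follows the lines of \cite{Burns} and \cite{Wong}.

The infimum of $\rho$ is $0$, so $M_0$ is nonempty and compact. An orbit in $M_0$ is a bounded entire curve in $\C^N$, hence constant, and $W$ has no zero in $M_*$. Thus $M_0=\{W=0\}$ is a compact analytic set, and is finite. Take a compact connected set $C\supset M_0$. For $t\to-\infty$ the connected sets $\theta_t(C)$ contain $M_0$ and lie in arbitrarily small neighborhoods of it. Hence $M_0$ is one point $O$, and $\theta_t(x)\to O$ as $t\to-\infty$ for every $x$.

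For $(iii)$ we use Cartan's averaging. Choose a holomorphic map $\kappa\colon M\to T_OM$ with $\kappa(O)=0$ and $d\kappa_O={\rm id}$, and write $d\theta_\zeta(O)=e^{\zeta L}$. For real $s$ the maps $\theta_{is}$ preserve $\rho$, so the family $\kappa\circ\theta_{is}$ is locally bounded. In particular $e^{isL}$ is bounded, and $L$ is diagonalizable with real eigenvalues $c_j$. The averages
\[
\frac1T\int_0^Te^{-isL}\,\kappa\circ\theta_{is}\,ds
\]
converge along a sequence $T\to\infty$ to a holomorphic map $\Lambda$ with $\Lambda(O)=0$ and $d\Lambda_O={\rm id}$. It satisfies $\Lambda\circ\theta_\zeta=e^{\zeta L}\Lambda$ for imaginary $\zeta$, hence for all $\zeta$. Letting $\zeta=t\to-\infty$ shows that all $c_j$ are positive. Since $\Lambda$ is biholomorphic near $O$ and both flows are contracting as $t\to-\infty$, the same identity shows that $\Lambda$ is bijective. Now \eqref{hom} follows from Proposition \ref{flow}. The converse is clear.
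\end{proof}

\section{Smooth solutions of arbitrary degeneracy}

In this section we keep $(A1)$ and $(A2)$, and replace $(A3)$ by

\medskip\noindent
$(A4)$ $\rho$ is of class $C^5$ on $M_*$ and $(dd^cu)^n=0$ there.

\medskip
This includes the situation of \cite{KP2}. There $\rho$, rather than $u$, is assumed plurisubharmonic. But $P$ is then dense \cite[Lemma 2.1]{KP2}, and on $P$ equation \eqref{MA} forces $dd^cu\ge0$.

Fix a Hermitian metric on $M$ with volume form $dV$. The form $\sigma$ is now defined on $M_*$, and we write $\sigma^n=\Delta\,dV$. Then $\Delta\ge0$ is of class $C^3$ and $P=\{\Delta>0\}$.

\begin{Lem}\label{nonempty}
The set $P$ is not empty.
\end{Lem}

\begin{proof}
Let $2c>0$ be a value of $\rho$. For small $\varepsilon>0$, the minimum of $(\rho-2c)^2-\varepsilon|\iota|^2$ on $\{c\le\rho\le3c\}$ is attained where $c<\rho<3c$. At that point $(\rho-2c)\,i\de\db\rho+i\de\rho\wedge\db\rho>0$. Since $0\le i\de\rho\wedge\db\rho\le\rho\,i\de\db\rho$, it follows that $i\de\db\rho>0$ there.
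\end{proof}

We recall the local structure of the foliation. By \eqref{MA} and \eqref{char}, on $P$ the field $Z$ spans the kernel of $\de\db u$, and $Zu=1$. By Cartan's formula the real fields $X$ and $JX$ preserve $\de u$, and hence $\sigma$. Their bracket is annihilated by $\de u$ and by $d\de u$, so it vanishes. They therefore generate a local action of $\C$ on $P$ which preserves $\sigma^n$. Its orbits are holomorphic curves $f_x$ with $f_x'=Z\circ f_x$, and they satisfy \eqref{leaf} where they are defined.

\begin{Prop}\label{L2}
Suppose that $\int_{P\cap S}|Z|^2dV<\infty$ for every compact $S\subset M_*$. Then almost every point of $P$ lies on a complete leaf.
\end{Prop}

\begin{proof}
Let $S\subset M_*$ be compact. Since $\Delta$ is nonnegative and of class $C^2$, we have $|d\Delta|^2\le C\Delta$ on $S$. The least eigenvalue of $\sigma$ on $S$ is at least $\Delta/C$, and $Z$ has length one for $\sigma$. So $|Z|^2\Delta\le C$ on $P\cap S$. These two bounds give
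\begin{equation}\label{two}
|Z\Delta|\le C\ \text{ on }P\cap S,\qquad
\int_{P\cap S}|Z\log\Delta|^2\sigma^n\le C\int_{P\cap S}|Z|^2dV<\infty .
\end{equation}

For $x\in P$, let $r(x)\in(0,+\infty]$ be the radius of the largest disc about $0$ on which $f_x$ is defined with values in $P$. This is a lower semicontinuous function. For fixed $\zeta$, the map $x\mapsto f_x(\zeta)$ on $\{r>|\zeta|\}$ is a restriction of the time one map of the field $\zeta Z+\bar\zeta\bar Z$. It is therefore injective and preserves $\sigma^n$, and it multiplies $\rho$ by $|e^\zeta|^2$. By \eqref{two} and Fubini's theorem, for almost every $x$ the function $h=\log\Delta\circ f_x$ has finite Dirichlet integral on $\{|\zeta|<\min(r(x),R)\}$ for every integer $R$.

Take such an $x$ and suppose that $r=r(x)<\infty$. By \eqref{two}, $\Delta\circ f_x$ is Lipschitz on $\{|\zeta|<r\}$, so it extends to the closed disc. If it had no zero there, the image of $f_x$ would be relatively compact in $P$, and the local action would continue $f_x$ to a larger disc. Hence it vanishes at a boundary point $\zeta_0$, and
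\[
h(\zeta)\le\log|\zeta-\zeta_0|+C .
\]
On the other hand, along almost every ray $\zeta_0+se^{i\vartheta}$ entering the disc we have $\int_0^{s_0}|\de_sh|^2s\,ds<\infty$ for some $s_0>0$. The Cauchy-Schwarz inequality then gives $|h|=O(\sqrt{\log(1/s)})$ as $s\to0$. This contradiction shows that $r(x)=\infty$.
\end{proof}

\begin{Th}\label{smooth}
Under $(A1)$, $(A2)$ and $(A4)$ the following are equivalent:

\smallskip\noindent
$(i)$ $Z$ extends to a holomorphic vector field on $M$;

\noindent
$(ii)$ $\int_{P\cap S}|Z|^2dV<\infty$ for every compact $S\subset M_*$;

\noindent
$(iii)$ the complete leaves meet $P$ in a set of positive measure;

\noindent
$(iv)$ $(M,\rho)$ is weighted circular.

\smallskip\noindent
When they hold, $\{\rho=0\}$ is a point, $M_*$ is connected and $d\rho\ne0$ on $M_*$. In $(ii)$ the exponent $2$ cannot be replaced by any smaller one.
\end{Th}

\begin{proof}
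Clearly $(i)$ implies $(ii)$. Lemma \ref{nonempty} and Proposition \ref{L2} show that $(ii)$ implies $(iii)$. By Theorem \ref{main}, $(iii)$ implies $(i)$ and $(iv)$, and $(iv)$ implies $(iii)$ since $P\ne\emptyset$. The further properties follow from \eqref{hom}, and the last assertion from \eqref{pole}.
\end{proof}

\section{A hyperbolic example and final remarks}

Let $b=10^{-7}$, and consider the H\'enon map and its linear part
\[
H(z_1,z_2)=b\,(z_2,\;z_1+z_2^4),\qquad L(z_1,z_2)=b\,(z_2,z_1).
\]
Let $U$ be the basin of attraction of the origin for $H$. We linearize $H$ as in \cite{RR}. For $|z|\le1$ we have $|H(z)-Lz|\le b|z|^4$ and $|H(z)|\le2b|z|$, while $|Lz|=b|z|$. Hence
\[
|L^{-j-1}H^{j+1}(z)-L^{-j}H^j(z)|\le(16b^3)^j|z|^4 .
\]
So $\Psi=\lim L^{-j}H^j$ exists locally uniformly on $U$ and satisfies $\Psi\circ H=L\circ\Psi$. Summing the series and using Cauchy's estimate on the ball of radius $|z|$ about $z$, we get
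\begin{equation}\label{near}
|\Psi(z)-z|\le2|z|^4,\qquad\|d\Psi(z)-{\rm id}\|\le32|z|^3\qquad(|z|\le\tfrac12).
\end{equation}
By the functional equation, $\Psi$ is a biholomorphism of $U$ onto $\C^2$.

\begin{Lem}\label{transv}
The function $\tau\mapsto|\Psi(0,\tau)|^2$, defined where $(0,\tau)\in U$, has no critical point other than $\tau=0$.
\end{Lem}

\begin{proof}
Write $H^{j-1}(0,\tau)=(by_{j-1},y_j)$, so that
\[
y_0=0,\qquad y_1=\tau,\qquad y_j=by_{j-1}^4+b^2y_{j-2}.
\]
Fix $\tau\ne0$ with $(0,\tau)\in U$. Let $m\ge1$ be the first index with $|y_m|\le1/10$, and let $z=H^{m-1}(0,\tau)$. We claim that $0<|z|\le\sqrt2/10$, and that $dz/d\tau$ is a nonzero multiple of a vector $v$ with
\begin{equation}\label{cone}
|v|\le5|z|,\qquad\re\langle v,z\rangle\ge|z|^2 .
\end{equation}

If $m=1$, take $v=z$. Let $m\ge2$. For $2\le j\le m$ write $y_j=by_{j-1}^4(1+e_j)$, where $e_j=by_{j-2}/y_{j-1}^4$. Then $e_2=0$, and $|e_j|\le1/10$ follows inductively from
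\[
|e_j|^4=\frac{b^3}{|1+e_{j-1}|\,|y_{j-1}|^{15}}\le2\cdot10^{-6}\qquad(3\le j\le m).
\]
In particular $y_1,\dots,y_m$ are nonzero. The logarithmic derivatives $\ell_j=y_j'/y_j$ satisfy $\ell_1=1/\tau$, $\ell_2=4/\tau$ and
\[
(1+e_j)\ell_j=4\ell_{j-1}+e_j\ell_{j-2}\qquad(3\le j\le m).
\]
For $r_j=\ell_j/\ell_{j-1}$ this reads $r_j-4=e_j(r_{j-1}^{-1}-4)/(1+e_j)$, so $|r_j-4|\le1$ by induction. Now $dz/d\tau=\ell_{m-1}v$ with $v=(z_1,r_mz_2)$, and \eqref{cone} holds. Finally $|z_1|^4=b^3|y_m|/|1+e_m|<10^{-4}$, which proves the claim.

By \eqref{near} and \eqref{cone},
\[
|\langle d\Psi(z)v,\Psi(z)\rangle-\langle v,z\rangle|\le32|z|^3\cdot5|z|\cdot2|z|+5|z|\cdot2|z|^4=330|z|^5<|z|^2 .
\]
Hence $\langle d\Psi(z)v,\Psi(z)\rangle\ne0$. Since $|\Psi\circ H^{m-1}|=b^{m-1}|\Psi|$, the lemma follows.
\end{proof}

Let $R=(4/b)^{1/3}$. The map $H$ sends the open set $\{|z_2|>R,\ |z_2|^4>2|z_1|\}$ into itself and at least doubles $|z_2|$ there. Therefore
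\begin{equation}\label{thin}
|z_2|^4\le\max(R^4,2|z_1|)\qquad\text{on }\overline U .
\end{equation}
Put $\pi(s,z_2)=(s^2,z_2)$.

\begin{Lem}\label{brody}
Every holomorphic map $\C\to\C^2$ with values in $\pi^{-1}(\overline U)$ is constant.
\end{Lem}

\begin{proof}
Let $(s,p_1)$ be a nonconstant such map, and put $p_0=s^2$ and $p_2=p_0+p_1^4$. Both $(p_0,p_1)$ and $H(p_0,p_1)=(bp_1,bp_2)$ take values in $\overline U$. By \eqref{thin}, $p_0$ is not constant. Also $p_2\not\equiv0$. Otherwise $H^2(p_0,p_1)=(0,b^2p_1)$, so that $p_1$ would be bounded by \eqref{thin} and $p_0=-p_1^4$ would be constant.

Let $T(r)=T(r,p_0)$ be the Nevanlinna characteristic. From \eqref{thin},
\[
T(r,p_1)\le\tfrac14T(r)+O(1),\qquad T(r,p_2)\le\tfrac1{16}T(r)+O(1).
\]
So $g=p_0/p_2$ satisfies $T(r,g)\ge\frac{15}{16}T(r)-O(1)$, and is not constant. The points where $g$ equals $0$, $1$, $\infty$ are zeros of $s$, $p_1$, $p_2$ respectively. The second main theorem \cite[Chapter 2]{Ha} gives, for $r$ outside a set of finite measure,
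\begin{align*}
(1-o(1))\,T(r,g)&\le\overline N(r,0)+\overline N(r,1)+\overline N(r,\infty)\\
&\le\bigl(\tfrac12+\tfrac14+\tfrac1{16}\bigr)T(r)+O(1).
\end{align*}
This is impossible, because $\frac{13}{16}<\frac{15}{16}$.
\end{proof}

\begin{Th}\label{hyp}
The set $M=\pi^{-1}(U)$ is a Kobayashi hyperbolic Stein domain in $\C^2$. The function $\rho=|\Psi\circ\pi|^2$ is a real analytic exhaustion of $M$ whose only zero and only critical point is the origin. The function $\log\rho$ is plurisubharmonic and solves \eqref{MA} on the connected set $M_*$.

In every dimension $n>1$ there is a Stein manifold with such an exhaustion which is not biholomorphic to $\C^n$. For even $n$ it can be chosen hyperbolic.
\end{Th}

\begin{proof}
The map $F=\Psi\circ\pi\colon M\to\C^2$ is proper and two-sheeted, and $F^{-1}(0)=\{0\}$. So $M$ is Stein. It is connected, since each component is mapped onto $\C^2$. The function $\log\rho=\log|F|^2$ is plurisubharmonic and solves \eqref{MA}. Where $s\ne0$ the map $F$ is nonzero and locally biholomorphic, so $d\rho\ne0$. Where $s=0$ and $z_2\neq0$, we have $d\rho\ne0$ by Lemma \ref{transv}.

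Consider the holomorphic maps $(s,z_2)$ from the unit disc to $M$. Their first components form a normal family of maps to the Riemann sphere. Otherwise, by Zalcman's lemma \cite{Za}, suitable affine reparametrizations of them would converge locally uniformly on $\C$ to a nonconstant function, which is entire by Hurwitz's theorem. By \eqref{thin} the corresponding second components would have a convergent subsequence, and the limit would contradict Lemma \ref{brody}. Using \eqref{thin} once more, we see that the discs with centers in a compact set are locally uniformly bounded. Their derivatives at $0$ are thus bounded, and $M$ is hyperbolic by Royden's criterion \cite{Ro}.

In dimension $n$, take $M\times\C^{n-2}$ with $\rho+|w|^2$. For even $n$ one may instead take the product of $n/2$ copies of $M$ with the sum of the exhaustions. In both cases the exhaustion is the squared norm of a proper map to $\C^n$, and it has the stated properties. Neither manifold is $\C^n$, since every holomorphic map $\C^n\to M$ is constant.
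\end{proof}

We close with two remarks. The answer given in \cite[Theorem 4.1]{KP2} to a question of Burns is correct, although its proof there uses the extension of $Z$. Let $\rho$ be a homogeneous polynomial of degree $2k$, positive off the origin, with $\log\rho$ plurisubharmonic. For $z\ne0$ the function $\log\rho(e^\zeta z)-2k\re\zeta$ is bounded and subharmonic on $\C$, hence constant. So $\rho$ has bidegree $(k,k)$. We claim no novelty for this elementary argument.

Finally, in Theorem \ref{main} a hypersurface of complete leaves is not enough. In the example \eqref{poly}, the curves $(0,e^{\zeta/2}z_2,e^\zeta z_3,\dots,e^\zeta z_n)$ are complete leaves, and they fill $\{z_1=0\}\setminus\{0\}$. We do not know whether positive measure can be weakened to nonpluripolarity, nor whether the theorem remains true for an exhaustion which is nowhere smooth and nondegenerate.

\begin{thebibliography}{KP2}

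\bibitem[BB]{BB} E. Bedford, D. Burns, \emph{Holomorphic mapping of annuli in $\C^n$ and the associated extremal function}, Ann. Scuola Norm. Sup. Pisa (4) 6 (1979), 381--414.

\bibitem[BK]{BK} E. Bedford, M. Kalka, \emph{Foliations and complex Monge-Amp\`ere equations}, Comm. Pure Appl. Math. 30 (1977), 543--571.

\bibitem[Be]{Be} B. Berndtsson, \emph{Long geodesics in the space of K\"ahler metrics}, arXiv:2205.01339.

\bibitem[BL]{BL} B. Berndtsson, L. Lempert, \emph{A proof of the Ohsawa-Takegoshi theorem with sharp estimates}, J. Math. Soc. Japan 68 (2016), 1461--1472.

\bibitem[Bu]{Burns} D. Burns, \emph{Curvatures of Monge-Amp\`ere foliations and parabolic manifolds}, Ann. of Math. 115 (1982), 349--373.

\bibitem[BF]{BF} G. Buzzard, J. E. Forn\ae ss, \emph{An embedding of $\C$ in $\C^2$ with hyperbolic complement}, Math. Ann. 306 (1996), 539--546.

\bibitem[DM]{DM} T. Darvas, N. McCleerey, \emph{Lines in the space of K\"ahler metrics}, arXiv:2507.17375.

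\bibitem[De]{De} J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\db$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. (4) 15 (1982), 457--511.

\bibitem[Ha]{Ha} W. K. Hayman, \emph{Meromorphic Functions}, Clarendon Press, Oxford, 1964.

\bibitem[H\"o]{Ho} L. H\"ormander, \emph{Notions of Convexity}, Birkh\"auser, Boston, 1994.

\bibitem[KP1]{KP1} M. Kalka, G. Patrizio, \emph{Finite type Monge-Amp\`ere foliations}, arXiv:math/0505615.

\bibitem[KP2]{KP2} M. Kalka, G. Patrizio, \emph{Monge-Amp\`ere foliations for degenerate solutions}, arXiv:0906.4796. Numbering refers to the arXiv text.

\bibitem[Ki]{Ki} C. O. Kiselman, \emph{The partial Legendre transformation for plurisubharmonic functions}, Invent. Math. 49 (1978), 137--148.

\bibitem[LS]{LS} L. Lempert, R. Sz\H oke, \emph{Global solutions of the homogeneous complex Monge-Amp\`ere equation and complex structures on the tangent bundle of Riemannian manifolds}, Math. Ann. 290 (1991), 689--712.

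\bibitem[RR]{RR} J.-P. Rosay, W. Rudin, \emph{Holomorphic maps from $\C^n$ to $\C^n$}, Trans. Amer. Math. Soc. 310 (1988), 47--86.

\bibitem[Ro]{Ro} H. L. Royden, \emph{Remarks on the Kobayashi metric}, Lecture Notes in Math. 185, Springer, 1971, 125--137.

\bibitem[St]{Stoll} W. Stoll, \emph{The characterization of strictly parabolic manifolds}, Ann. Scuola Norm. Sup. Pisa (4) 7 (1980), 87--154.

\bibitem[Wo]{Wong} P.-M. Wong, \emph{On umbilical hypersurfaces and uniformization of circular domains}, Proc. Sympos. Pure Math. 41 (1984), 225--252.

\bibitem[Za]{Za} L. Zalcman, \emph{A heuristic principle in complex function theory}, Amer. Math. Monthly 82 (1975), 813--817.

\end{thebibliography}
\end{document}
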